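\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hn}{\cH_{\rm nar}}
\newcommand{\Hb}{\cH_{\rm bro}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\sE}{\mathscr E}
\newcommand{\sD}{\mathscr D}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\Nar}{\mathbf{Nar}}
\newcommand{\ii}{\sqrt{-1}}
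\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Quantum spectrum and Gamma conjectures: a short proof]
{A short proof of the quantum spectrum and Gamma conjectures for
Fermat polynomials and mirror simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W,\la J\ra)$ be a Landau-Ginzburg pair of general type. Shen and Zhang
formulated a quantum spectrum conjecture and two Gamma conjectures for its FJRW
theory, and established them for the mirror simple singularities and for
homogeneous Fermat polynomials of index greater than one.

We give one short proof of all these results. It starts from the same mirror
theorem, and then uses Stirling's formula, a Wronskian, and elementary divisors.
No FJRW invariant is evaluated, and no asymptotic theory of differential
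equations is needed. The argument also gives the strong Gamma conjecture for
every Fermat polynomial of general type.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{FJRW theory for Landau-Ginzburg pairs of general type}

\subsubsection{The state space}
Fix a nondegenerate quasi-homogeneous polynomial $W$ of degree $d$ in $N$
variables, whose weights $w_1,\dots,w_N$ have greatest common divisor $1$. Put
\[
q_j=\frac{w_j}{d},\qquad \omega=e^{2\pi\ii/d},\qquad
J=(\omega^{w_1},\dots,\omega^{w_N}),\qquad
\nu=d-\sum_{j}w_j,\qquad \kappa=\frac{\nu}{d}.
\]
We always assume that $W$ is of \emph{general type}, that is, $\nu>0$.

The Fan-Jarvis-Ruan-Witten (FJRW) theory \cite{FJR} of $(W,\la J\ra)$ has a
state space $\cH=\bigoplus_{m\in\Z/d}\cH_{J^m}$ with a nondegenerate pairing
$\la\cdot,\cdot\ra$. An integer $k$ is \emph{narrow} if no $q_jk$ is an integer.
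In that case $\cH_{J^k}$ is a line with a standard generator $\be_k$, which
depends only on $k$ modulo $d$. Let $\Nar$ be the set of narrow integers between
$0$ and $d$, and let $r=|\Nar|$. We write $\cH=\Hn\oplus\Hb$, where $\Hn$ is
spanned by the $\be_k$ and $\Hb$ is the sum of the other sectors. The element
$\one=\be_1$ is the unit of the quantum product.

\subsubsection{The small $I$-function}
Write $\{x\}=x-\lfloor x\rfloor$. The small $I$-function is
\begin{equation}\label{eq-I}
I(t,z)=\sum_{\substack{k\geq1\\ k\text{ narrow}}}
\frac{t^kz^{2-k}}{\Gamma(k)}\prod_{j=1}^N
\frac{z^{\lfloor q_jk\rfloor}\,\Gamma(q_jk)}{\Gamma(\{q_jk\})}\;\be_k .
\end{equation}
Denote its $z^0$-coefficient by $t\tau(t)$, and put $\tau=\tau(1)$ and
$\tau'=\tau'(1)$. We study the quantum multiplication
\[
\sE=\kappa\,\tau'\star_\tau\ \in{\rm End}(\cH).
\]

\subsection{The conjectures of Shen and Zhang}
The two conjectures below were proposed in \cite{SZ}. They are the
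Landau-Ginzburg versions of Conjecture $\mathcal O$ and Gamma Conjecture I of
Galkin, Golyshev, and Iritani \cite{GGI}.

\subsubsection{Quantum spectrum}
For $\ell\in\Z$, put
\begin{equation}\label{eq-T}
T=\nu\Big(d^{-d}\prod_jw_j^{w_j}\Big)^{1/\nu}
=\kappa\Big(\prod_jq_j^{w_j}\Big)^{1/\nu},\qquad
\lambda_\ell=Te^{2\pi\ii\,\ell/\nu}.
\end{equation}

\begin{conj}[Quantum spectrum conjecture]\label{conj-spectrum}
The spectral radius of $\sE$ is $T$. The eigenvalues of modulus $T$ are
$\lambda_0,\dots,\lambda_{\nu-1}$, and each has multiplicity one.
\end{conj}

\subsubsection{Asymptotic classes}
Let $S(z)$ be the $S$-operator at the point $\tau$ and let $\gr$ be the Hodge
grading operator; see Section~\ref{sec-review}. For $\alpha\in\cH$, set
\[
\Phi_\alpha(z)=S(z)z^{-\gr}\alpha,\qquad
f_\alpha(z)=\la\Phi_\alpha(z),\one\ra .
\]
The $\Phi_\alpha$ are the flat sections of the quantum connection. They are
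defined on the universal cover of $\C^*$.

\begin{definition}\label{def-asymptotic}
Let $z\to0$ along the ray $\arg z=2\pi\ell/\nu$ of the universal cover.
\begin{enumerate}
\item A class $\alpha\in\Hn$ is a \emph{weak asymptotic class} for
$\lambda_\ell$ if $|e^{\lambda_\ell/z}f_\alpha(z)|=O(|z|^{-M})$ for some $M$.
\item A nonzero class $\alpha\in\cH$ is a \emph{strong asymptotic class} for
$\lambda_\ell$ if $\lambda_\ell$ is an eigenvalue of $\sE$ of maximal modulus
and $\|e^{\lambda_\ell/z}\Phi_\alpha(z)\|=O(|z|^{-M})$ for some $M$.
\end{enumerate}
\end{definition}

\subsubsection{Gamma classes}
Let $\C(\ell)^{\rm st}$ be the $\ell$-th twist of the Koszul matrix
factorization of $W$ that stabilizes the residue field. By
\cite[Proposition 4.3.4]{PV}, with the twist normalized as in \cite{SZ}, its
Chern character is
\[
\sum_{m\in\Nar}\omega^{-\ell m}\prod_j(1-\omega^{w_jm})\,\be_m .
\]
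The Gamma map of \cite{CIR}, as modified in \cite{SZ}, multiplies $\be_m$ by
$\prod_je^{\pi\ii(1/2-\theta_j)}\Gamma(1-\theta_j)$, where $\theta_j=\{q_jm\}$.
We have
\[
e^{\pi\ii(1/2-\theta)}\big(1-e^{2\pi\ii\theta}\big)=2\sin\pi\theta
=\frac{2\pi}{\Gamma(\theta)\Gamma(1-\theta)} .
\]
So the \emph{Gamma class} of $\C(\ell)^{\rm st}$, which is the image of its
Chern character under this map, is
\begin{equation}\label{eq-A}
\cA_\ell=\sum_{m\in\Nar}\omega^{-\ell m}\prod_{j=1}^N
\frac{2\pi}{\Gamma(\{q_jm\})}\;\be_m .
\end{equation}

\begin{conj}[Weak/strong Gamma conjecture]\label{conj-gamma}
For $1-\nu\leq\ell\leq0$, the class $\cA_\ell$ is a weak/strong asymptotic class
for $\lambda_\ell$.
\end{conj}

The branch of $\arg z$ matters here. Definition~\ref{def-asymptotic} uses the
branch on which the computations of \cite[Section 4]{SZ} take place. We treat
all $\ell\in\Z$, so every other branch is covered as well.

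\subsection{Main results}
The \emph{mirror simple singularities} are
\begin{gather*}
A_n:\ x^{n+1}\ (n\geq1),\qquad D_n^T:\ x^{n-1}y+y^2\ (n\geq4),\\
E_6:\ x^3+y^4,\qquad E_7:\ x^3y+y^3,\qquad E_8:\ x^3+y^5 .
\end{gather*}

\begin{theorem}\label{thm-main}\leavevmode
\begin{enumerate}
\item Conjecture~\ref{conj-spectrum} holds for the mirror simple singularities,
and for $W=\sum_{j=1}^Nx_j^d$ with $d-N>1$.
\item Both forms of Conjecture~\ref{conj-gamma} hold for the mirror simple
singularities, and for every Fermat polynomial $W=\sum_{j=1}^Nx_j^{a_j}$,
$a_j\geq2$, of general type.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm-main} is due to Shen and Zhang \cite{SZ}, with one exception:
for Fermat polynomials, they obtain the strong form of
Conjecture~\ref{conj-gamma} only in the homogeneous case with $d-N>1$. Like
them, we start from the \emph{mirror identity}
\begin{equation}\label{eq-mirror}
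zS(z)^{-1}\one=I(1,z),
\end{equation}
which is known for all of these polynomials (Theorem~\ref{thm-mirror}). Most of
our argument applies to any $W$.

\begin{theorem}\label{thm-general}
Suppose that $W$ is of general type and satisfies \eqref{eq-mirror}.
\begin{enumerate}
\item The nonzero eigenvalues of $\sE$ are exactly
$\lambda_0,\dots,\lambda_{\nu-1}$.
\item For every $\ell\in\Z$, the class $\cA_\ell$ is both a weak and a strong
asymptotic class for $\lambda_\ell$.
\end{enumerate}
\end{theorem}

\subsection{The method and earlier work}
The proof rests on the function
\begin{equation}\label{eq-G}
\cG(s)=\frac{\Gamma(1+s)}{\prod_{j}\Gamma(1+q_js)},
\end{equation}
whose residues give the coefficients of $f_{\cA_0}$. Stirling's formula for
$\cG$ bounds $f_{\cA_\ell}$ and all of its derivatives. The difference equation
of $\cG$ gives a differential equation for the $f_\alpha$. The Wronskian of
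this equation lets us recover $\Phi_{\cA_\ell}$ from $f_{\cA_\ell}$, and its
symbol at $z=0$ gives the spectrum.

In \cite{SZ}, the $I$-function is converted into ${}_pF_q$ series, and the weak
Gamma conjecture is obtained by matching coefficients with an asymptotic formula
of Barnes \cite{Bar}. The strong conjecture requires three more ingredients
there: the multiplicity-one property, the sectorial splitting and limit formula
of \cite{GGI}, and the dominant asymptotics of ${}_pF_q$. The spectrum is found
from explicit three-, four-, and five-point invariants for each mirror simple
singularity, and from a triangular basis of quantum powers in the Fermat case.
Our proof needs none of these steps.

\begin{remark}
Several ideas below are borrowed.
\begin{enumerate}
\item Estimating a Mellin-Barnes integral on the line through its saddle point
is classical, and Lemma~\ref{lem-stirling} is a crude form of expansions in
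\cite{Bar,Bra}. Such integrals appear in FJRW theory in \cite{CIR,SZ}. Shen and
Shoemaker \cite{SS} use them to find weak, and then strong, asymptotic classes
for standard flips.
\item Reading a quantum relation from the symbol of a differential equation
goes back to Givental \cite{Giv}. Passing from a subalgebra to the whole state
space follows \cite[Proposition 7.1]{GI}. Both are used in \cite{SZ}, where an
equivalent form of the equation in Lemma~\ref{lem-ode} also appears.
\item The lattice comparison in Proposition~\ref{prop-spectrum} is an
elementary case of the standard fact that the exponential factors of a formal
connection do not depend on a lattice.
\item Lemma~\ref{lem-diagonal} is the degree count of \cite[Section 7.2]{SZ} for
the broad sector of a homogeneous Fermat polynomial, carried out for an
arbitrary sector of an arbitrary $W$.
\end{enumerate}
\end{remark}

\subsection{Plan of the paper}
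Section~\ref{sec-review} lists what we quote from FJRW theory.
Section~\ref{sec-weak} estimates $f_{\cA_\ell}$, and Section~\ref{sec-strong}
extends the estimate to $\Phi_{\cA_\ell}$. Section~\ref{sec-spectrum} computes
the spectrum and finishes the proofs of both theorems.

\section{Quantum connection and mirror symmetry}\label{sec-review}

\subsection{A brief review of the axioms}
The following facts are in \cite[Sections 2--5]{FJR}.

\subsubsection{Sectors and gradings}
Let $W_m$ be the restriction of $W$ to the fixed space of $J^m$, and let
$d\mathbf x$ be the coordinate volume form of that space. Then $\cH_{J^m}$ is
the part of ${\rm Jac}(W_m)\,d\mathbf x$ whose weight is divisible by $d$. The
pairing matches $\cH_{J^m}$ with $\cH_{J^{-m}}$, and $\la\be_m,\be_{-m}\ra=1$.
The operator $\gr$ acts on $\cH_{J^m}$ by
\[
\mu_m=\sum_{j:\,q_jm\notin\Z}\Big(\{q_jm\}-\frac12\Big)=-\mu_{-m},
\]
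so it is skew-adjoint. Elements of $\cH_{J^m}$ have degree $\mu_m+\hat c/2$,
where $\hat c=\sum_j(1-2q_j)$. The quantum product is associative, and $\sE$ is
self-adjoint.

\subsubsection{Two constraints}
If $\phi_i\in\cH_{J^{m_i}}$ and the genus-zero invariant
$\la\phi_1\psi^{l_1},\dots,\phi_n\psi^{l_n}\ra_{0,n}$ is nonzero, then
\begin{equation}\label{eq-constraints}
\sum_i(\deg\phi_i+l_i)=\hat c+n-3,\qquad \sum_im_i\equiv n-2\pmod d .
\end{equation}
These are the degree constraint and the selection rule
\cite[Theorem 4.1.8 and Proposition 2.2.8]{FJR}.

\subsubsection{Diagonal symmetries}\label{sec-symmetry}
The invariants are preserved by the group $G_W$ of diagonal symmetries of $W$
\cite[Theorem 4.1.8]{FJR}, and this group fixes $\Hn$ pointwise. Suppose that
$W=\sum_jx_j^{a_j}$. Then $\Hb$ is spanned by nonempty products of forms
$x_j^{b_j}dx_j$ with $0\leq b_j\leq a_j-2$, and $G_W$ acts on each product by a
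nontrivial character. So for Fermat $W$, the $G_W$-equivariant operators $\sE$
and $S(z)$ preserve both $\Hn$ and $\Hb$.

\subsection{The quantum connection}
The exponent of $z$ in the $k$-th term of \eqref{eq-I} is
\begin{equation}\label{eq-exponent}
2-k+\sum_j\lfloor q_jk\rfloor=2-\frac N2-\kappa k-\mu_k
=1-\kappa(k-1)-\deg\be_k .
\end{equation}
Thus $\tau(t)$ is a finite combination of terms $t^{k-1}\be_k$ with
\begin{equation}\label{eq-tau}
\deg\be_k=1-\kappa(k-1).
\end{equation}
It follows that the Euler field at $\tau(t)$, namely $(1-\deg)\tau(t)$, is
$\kappa t\tau'(t)$. Since $\kappa>0$, the degree constraint also shows that only
finitely many invariants contribute to $\star_\tau$, and to each coefficient of
the operator $S(z)=\sum_{n\geq0}S_nz^{-n}$ defined by
\[
\la S(z)\alpha,\beta\ra=\la\alpha,\beta\ra+\sum_{n\geq1}\frac1{n!}
\Big\la\frac{\alpha}{-z-\psi},\tau,\dots,\tau,\beta\Big\ra_{0,n+2}.
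\]
Put $\delta=z^2\partial_z$. By \cite[Proposition 2.7]{CIR},
\begin{equation}\label{eq-flat}
\delta\Phi_\alpha=(\sE-z\,\gr)\Phi_\alpha,\qquad
\la S(z)\alpha,S(-z)\beta\ra=\la\alpha,\beta\ra .
\end{equation}
The first equation says that $[\gr,S_n]-nS_n=\sE S_{n-1}$. Hence
$\|S_n\|\leq C^n/n!$ for $n\geq1$, and $S(z)$ converges for all $z\neq0$. It is
invertible by the second equation.

\subsection{The mirror theorem}

\begin{theorem}[\cite{Aco,RR,CR,Gue}]\label{thm-mirror}
The identity \eqref{eq-mirror} holds for Fermat polynomials of general type and
for the mirror simple singularities.
\end{theorem}

We indicate where each case is found. The cited papers show that $I(t,-z)/t$
lies on Givental's Lagrangian cone. In our cases $\deg\be_k\geq0$, so
$I(t,z)/t=z\one+\tau(t)+O(z^{-1})$ by \eqref{eq-exponent}. A point of the cone
with this shape is the value of the $J$-function at $\tau(t)$, and this is
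\eqref{eq-mirror}.

When every $w_j$ divides $d$, the narrow components are given by
\cite[Theorem 1.1]{CR} for a single equation and $\epsilon\to0$; see also
\cite[Theorem 1.2]{Aco} and \cite[Theorem 3]{RR}. This covers the Fermat
polynomials and $D_n^T$. The broad components of $S(z)^{-1}\one$ vanish by
Section~\ref{sec-symmetry} in the first case. In the second they vanish by the
selection rule, since $d$ is even and narrow means odd. For $E_7$, one restricts
the big $I$-function of \cite[Theorem 4.2]{Gue} to the line through $\be_2$, as
in \cite[(102)]{Gue}, where the broad terms are seen to vanish.

Our signs are those of \cite{FJR,RR,SZ}. The papers \cite{CR,Gue} use the Euler
class of the obstruction bundle in place of that of its dual. This amounts to
rescaling $\be_k$ by $e^{\pi\ii\deg\be_k}$, and $t$ and the pairing by
constants.

\section{Weak asymptotic classes via Stirling's formula}\label{sec-weak}

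From now on we assume \eqref{eq-mirror}. We first express $f_\alpha$ through the
function $\cG$ in \eqref{eq-G}, and then estimate it for $\alpha=\cA_\ell$.

\subsection{The function $\cG$}

\subsubsection{Residues}
The poles of $\cG$ are simple and lie at negative integers. For $k\geq1$, put
\[
g_k=\operatorname*{Res}_{s=-k}\cG(s)
=\frac{(-1)^{k-1}}{\Gamma(k)\prod_j\Gamma(1-q_jk)} .
\]
Note that $g_k\neq0$ exactly when $k$ is narrow.

\begin{lemma}\label{lem-f}
For every $\alpha\in\cH$,
\begin{equation}\label{eq-f}
f_\alpha(z)=\sum_{\substack{k\geq1\\ k\text{ narrow}}}
c_k(\alpha)\,g_k\,z^{1-N/2-\kappa k},\qquad
c_k(\alpha)=\la\alpha,\be_k\ra\prod_j\Gamma(1-\{q_jk\}).
\end{equation}
In particular $f_\alpha=0$ for $\alpha\in\Hb$, and
\begin{equation}\label{eq-fA}
f_{\cA_\ell}(z)=(2\pi)^Nz^{1-N/2}F(\omega^\ell z^{-\kappa}),
\qquad\text{where}\quad F(y)=\sum_{k\geq1}g_ky^k .
\end{equation}
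\end{lemma}

\begin{proof}
By \eqref{eq-flat} and \eqref{eq-mirror},
\[
f_\alpha=\la z^{-\gr}\alpha,S(-z)^{-1}\one\ra
=\big\la\alpha,\,z^{\gr}(-z)^{-1}I(1,-z)\big\ra .
\]
By \eqref{eq-exponent}, the $k$-th term carries the power
$z^{1-N/2-\kappa k}$ and the sign $(-1)^{k-1+\sum_j\lfloor q_jk\rfloor}$. For
$x\notin\Z$, the reflection formula gives
\[
(-1)^{\lfloor x\rfloor}\frac{\Gamma(x)}{\Gamma(\{x\})}
=\frac{\Gamma(1-\{x\})}{\Gamma(1-x)} .
\]
Taking $x=q_jk$ proves \eqref{eq-f}. Finally,
$c_k(\cA_\ell)=(2\pi)^N\omega^{\ell k}$ by \eqref{eq-A}.
\end{proof}

\subsubsection{A difference equation}
The identity $\Gamma(1+x)=x\Gamma(x)$ gives
\begin{equation}\label{eq-difference}
\frac{\cG(s-d)}{\cG(s)}
=\frac{\prod_j\prod_{i=0}^{w_j-1}(q_js-i)}{\prod_{m=0}^{d-1}(s-m)}
=\frac{P(s)}{Q(s)},\qquad\text{where}\quad Q(s)=\prod_{m\in\Nar}(s-m).
\end{equation}
If $0\leq m<d$ is not narrow, then some $q_jm$ is an integer in $[0,w_j)$, so
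$s-m$ divides the numerator. Therefore $P$ is a polynomial. It has degree
$r-\nu$ and leading coefficient $\prod_jq_j^{w_j}=(T/\kappa)^\nu$. Taking
residues, we get
\begin{equation}\label{eq-recursion}
Q(-k)\,g_{k+d}=P(-k)\,g_k\qquad(k\geq1).
\end{equation}
Since $\deg P<\deg Q$, the series $F$ is entire.

\subsection{The estimate}

\begin{lemma}\label{lem-stirling}
For $y>0$, put $R=Ty^{1/\kappa}/\kappa$. For each $n\geq0$,
\[
(y\partial_y)^nF(y)=O\big(R^{n+1}e^{-\kappa R}\big)\qquad\text{as }y\to+\infty.
\]
\end{lemma}

\begin{proof}
In any vertical strip, Stirling's formula gives
$\cG(s)=O(|\im s|^Me^{-\pi\kappa|\im s|/2})$ for some $M$, as
$|\im s|\to\infty$. So we may move the line of integration in
\begin{equation}\label{eq-MB}
\frac1{2\pi\ii}\int_{\re s=c}\cG(s)\,y^{-s}\,ds\qquad(c>0)
\end{equation}
to $\re s=\frac12-pd$, for an integer $p\geq1$, and collect the residues
$g_ky^k$ with $k<pd$. Let $M_p$ be the integral of $|\cG(s)y^{-s}|$ over the
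new line. By \eqref{eq-difference}, $M_{p+1}\leq y^dM_p\sup|P/Q|$, where the
supremum is taken over that line. This supremum tends to $0$ as $p\to\infty$, so
$M_p\to0$. Hence \eqref{eq-MB} equals $F(y)$ for every $c>0$. Applying
$(y\partial_y)^n$ multiplies the integrand by $(-s)^n$.

Fix $a>0$. By Stirling's formula, $|\Gamma(1+as)|$ lies between two positive
constant multiples of $|s|^{1/2}|(as/e)^{as}|$ on the half-plane $\re s\geq1$.
We have $\kappa=1-\sum_jq_j$, and $R^\kappa=y\prod_jq_j^{q_j}$ by \eqref{eq-T}.
Since $|s|^{(1-N)/2}\leq1$ on this half-plane, it follows that
\[
|\cG(s)y^{-s}|\leq C\,\Big|\Big(\frac{s}{eR}\Big)^{\kappa s}\Big|
\qquad(\re s\geq1),
\]
with $C$ independent of $y$.

Now let $R\geq1$, choose $c=R$, and write $s=R(1+\ii u)$. Then
\[
\re\Big(s\log\frac s{eR}\Big)=-R-Rh(u),\qquad
h(u)=u\arctan u-\tfrac12\log(1+u^2)=\int_0^u\arctan v\,dv .
\]
The function $h$ is nonnegative and grows linearly in $|u|$. Therefore
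\[
|(y\partial_y)^nF(y)|\leq
CR^{n+1}e^{-\kappa R}\int_\R(1+u^2)^{n/2}e^{-\kappa h(u)}\,du ,
\]
and the last integral is a finite constant.
\end{proof}

\begin{proposition}\label{prop-weak}
For all $\ell\in\Z$ and $n\geq0$, there is an $M$ such that
\[
e^{\lambda_\ell/z}\,\delta^nf_{\cA_\ell}(z)=O(|z|^{-M})
\qquad\text{as }z\to0\text{ with }\arg z=2\pi\ell/\nu .
\]
In particular, $\cA_\ell$ is a weak asymptotic class for $\lambda_\ell$.
\end{proposition}

\begin{proof}
Put $y=\omega^\ell z^{-\kappa}$, so that $z\partial_z=-\kappa y\partial_y$. On
the given ray we have $y=|z|^{-\kappa}$ and $\kappa R=T/|z|=\lambda_\ell/z$. Now
combine \eqref{eq-fA} with Lemma~\ref{lem-stirling}.
\end{proof}

\section{Strong asymptotic classes via a Wronskian}\label{sec-strong}

In this section we show that, for narrow $\alpha$, every component of
$\Phi_\alpha$ is a combination of derivatives of $f_\alpha$ with rational
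coefficients.

\subsection{A differential equation}

\begin{lemma}\label{lem-ode}
There is an operator $L=\delta^r+\sum_{i<r}p_i(z)\delta^i$ with $p_i\in\C[z]$
that annihilates every $f_\alpha$ and satisfies
\begin{equation}\label{eq-chi}
\lambda^r+\sum_{i<r}p_i(0)\lambda^i
=\chi(\lambda):=\lambda^{r-\nu}(\lambda^\nu-T^\nu).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\vartheta=\kappa^{-1}(z\partial_z-1+N/2)$ multiplies the $k$-th
term of \eqref{eq-f} by $-k$. Since $\Nar$ is stable under $k\mapsto d-k$, the
operator $Q(\vartheta+d)$ kills the terms with $k\leq d$. For the other terms we
use \eqref{eq-recursion} and $c_{k+d}(\alpha)=c_k(\alpha)$, and obtain
$Q(\vartheta+d)f_\alpha=z^{-\nu}P(\vartheta)f_\alpha$. Put
\[
L=(\kappa z)^rQ(\vartheta+d)-\kappa^\nu(\kappa z)^{r-\nu}P(\vartheta).
\]
For a monic polynomial $U$ of degree $n$, we have
$(\kappa z)^nU(\vartheta)\in\delta^n+\sum_{i<n}\C\,z^{n-i}\delta^i$. As $Q$ is
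monic and $\kappa^\nu P$ has leading coefficient $T^\nu$, the operator $L$ has
the stated form.
\end{proof}

\subsection{Derivatives of the unit}
Put $\sD=\delta+\sE+z\,\gr$ and $v_i=\sD^i\one\in\cH[z]$. Since $\sE$ is
self-adjoint and $\gr$ is skew-adjoint, \eqref{eq-flat} gives
$\delta\la\Phi_\alpha,v\ra=\la\Phi_\alpha,\sD v\ra$. Hence
\begin{equation}\label{eq-v}
\la\Phi_\alpha,v_i\ra=\delta^if_\alpha .
\end{equation}

\begin{lemma}\label{lem-basis}
We have $v_r+\sum_{i<r}p_iv_i=0$. For each $z\neq0$, the vectors
$v_0(z),\dots,v_{r-1}(z)$ form a basis of $S(-z)\Hn$.
\end{lemma}

\begin{proof}
By \eqref{eq-v} and Lemma~\ref{lem-ode}, the vector $v_r+\sum_{i<r}p_iv_i$ pairs
to zero with every $\Phi_\alpha$, so it vanishes.

Since $f_\alpha=0$ for $\alpha\in\Hb$, each $v_i(z)$ is orthogonal to $S(z)\Hb$.
By \eqref{eq-flat}, it lies in the $r$-dimensional space $S(-z)\Hn$. The $r$
functions $f_{\be_m}$, $m\in\Nar$, are nonzero series in disjoint sets of powers
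of $z$, so they are linearly independent. They are solutions of $L$, which has
order $r$ and no singular point in $\C^*$. Thus their Wronskian matrix
\[
\big(\delta^if_{\be_m}\big)=\big(\la\Phi_{\be_m},v_i\ra\big),
\qquad m\in\Nar,\quad 0\leq i<r,
\]
is invertible at every point. So $v_0(z),\dots,v_{r-1}(z)$ are independent.
\end{proof}

\subsection{The estimate for the flat section}

\begin{proposition}\label{prop-strong}
For every $\ell\in\Z$, there is an $M$ such that
$\|e^{\lambda_\ell/z}\Phi_{\cA_\ell}(z)\|=O(|z|^{-M})$ as $z\to0$ with
$\arg z=2\pi\ell/\nu$.
\end{proposition}

\begin{proof}
The vector $\Phi_{\cA_\ell}(z)$ lies in $S(z)\Hn$. By Lemma~\ref{lem-basis}, we
can write it as $\sum_{i<r}u_i(z)v_i(-z)$. Pairing with $v_j(z)$ gives
\[
\sum_{i<r}u_i(z)\,\la v_i(-z),v_j(z)\ra=\delta^jf_{\cA_\ell}(z)
\qquad(0\leq j<r).
\]
The matrix of this system is polynomial in $z$. It is invertible for $z\neq0$,
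because the pairing between $S(z)\Hn$ and $S(-z)\Hn$ is perfect by
\eqref{eq-flat}. So each $u_i$ is a $\C(z)$-linear combination of the
$\delta^jf_{\cA_\ell}$, and Proposition~\ref{prop-weak} applies.
\end{proof}

\section{Proof of the quantum spectrum conjecture}\label{sec-spectrum}

\subsection{The eigenvalues}
We continue to assume only \eqref{eq-mirror}.

\begin{proposition}\label{prop-spectrum}
There is an $\sE$-stable subspace $V\subset\cH$ of dimension $r$, containing
$\one$, on which $\sE$ has characteristic polynomial $\chi$. If $\sE$ preserves
$\Hn$, then $V=\Hn$.
\end{proposition}

\begin{proof}
Let $\Lambda\subset\cH[\![z]\!]$ be the $\C[\![z]\!]$-module generated by
$v_0,\dots,v_{r-1}$. By Lemma~\ref{lem-basis}, it is free on these generators
and stable under $\sD$. Its saturation
$\Lambda'=\Lambda[z^{-1}]\cap\cH[\![z]\!]$ is then also stable under $\sD$.
Since $\sD(zv)=z(\sD+z)v$, the operator $\sD$ induces linear maps on
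$\Lambda/z\Lambda$ and on
\[
V:=\Lambda'/z\Lambda'\subset\cH .
\]
The first map is given by the companion matrix of $\chi$, by
Lemma~\ref{lem-basis} and \eqref{eq-chi}. The second is the restriction of
$\sE$ to $V$.

By the elementary divisor theorem, there are a basis $b_1,\dots,b_r$ of
$\Lambda'$ and integers $n_i\geq0$ such that the $z^{n_i}b_i$ form a basis of
$\Lambda$. Put $K={\rm diag}(n_1,\dots,n_r)$. If $\sD$ has the matrix $A(z)$ in
the first basis, then it has the matrix $z^{-K}(A(z)+zK)z^K$ in the second. This
matrix has the same characteristic polynomial as $A(z)+zK$. Setting $z=0$, we
see that the two induced maps have the same characteristic polynomial.

Clearly $\one=v_0(0)\in V$. If $\sE$ preserves $\Hn$, then
$\Lambda'\subset\Hn[\![z]\!]$, and $V=\Hn$ by counting dimensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
By Proposition~\ref{prop-spectrum}, each $\lambda_\ell$ is an eigenvalue of
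$\sE$, and $\chi(\sE)\one=0$. By associativity, $\chi(\sE)$ is quantum
multiplication by $\chi(\sE)\one$. Hence $\chi(\sE)=0$ on all of $\cH$, which
proves (1). In particular, each $\lambda_\ell$ has maximal modulus. Part (2) now
follows from Propositions~\ref{prop-weak} and~\ref{prop-strong}.
\end{proof}

Together with Theorem~\ref{thm-mirror}, this proves Theorem~\ref{thm-main}(2).
The $\lambda_\ell$ are simple roots of $\chi$. So to prove
Theorem~\ref{thm-main}(1), it remains to show that \emph{$\sE$ acts by zero on
$\cH/V$} in the cases listed there.

\subsection{Multiplicity one}

\begin{lemma}\label{lem-diagonal}
If $\nu>1$, then every diagonal block $\cH_{J^m}\to\cH_{J^m}$ of $\sE$ is zero.
\end{lemma}

\begin{proof}
The entries of this block are combinations of invariants
$\la\phi,\phi',\be_{k_1},\dots,\be_{k_n}\ra_{0,n+2}$, where
$\phi\in\cH_{J^m}$, $\phi'\in\cH_{J^{-m}}$, and each $k_i$ satisfies
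\eqref{eq-tau}. Suppose that one of them is nonzero, and put
$k=\sum_i(k_i-1)$. Since $\deg\phi+\deg\phi'=\hat c$, the two constraints
\eqref{eq-constraints} read $\nu k=d$ and $d\mid k$. These force $\nu=1$.
\end{proof}

\subsubsection{Fermat homogeneous polynomials}
Let $W=\sum_jx_j^d$ with $\nu=d-N>1$. By Section~\ref{sec-symmetry}, $\sE$
preserves $\Hn$ and $\Hb$, so $V=\Hn$. The space $\Hb$ is the single sector
$\cH_{J^0}$. Hence $\sE$ vanishes on $\Hb\cong\cH/V$ by
Lemma~\ref{lem-diagonal}.

\subsubsection{Mirror simple singularities}
We first bound $\dim\Hb$. A sector with exactly one fixed variable is zero,
because the forms in ${\rm Jac}(x^a)\,dx$ have weights strictly between $0$ and
$d$. For $N=2$, the forms in ${\rm Jac}(W)\,dx\wedge dy$ have weights strictly
between $0$ and $2d$, so $\cH_{J^0}$ is spanned by the monomials of weight
$\nu$ times $dx\wedge dy$. These monomials are as follows.
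\[
\begin{array}{|c|c|c|c|c|}
\hline
 & D_n^T & E_6 & E_7 & E_8\\ \hline
(d;w_1,w_2) & (2n-2;1,n-1) & (12;4,3) & (9;2,3) & (15;5,3)\\ \hline
\nu & n-2 & 5 & 4 & 7\\ \hline
\text{monomials of weight }\nu & x^{n-2} & \text{none} & x^2 & \text{none}\\
\hline
\end{array}
\]
Thus $\cH/V=0$ for $A_n$, $E_6$, and $E_8$. For $D_n^T$ and $E_7$, we have
$\dim\cH/V\leq1$ and $\nu>1$. The trace of $\sE$ is then zero on $\cH$ by
Lemma~\ref{lem-diagonal}, and zero on $V$ by \eqref{eq-chi}. So $\sE$ acts by
zero on $\cH/V$. This completes the proof of Theorem~\ref{thm-main}. \qed

\begin{remark}
For every Fermat polynomial of general type, including those with $\nu=1$, we
have $V=\Hn=\cH^{G_W}$. So Proposition~\ref{prop-spectrum} also proves the
variant of Conjecture~\ref{conj-spectrum} on $\cH^{G_W}$
\cite[Section 2.3]{SZ} for all of them. The homogeneous case of this variant is
proved in \cite[Section 7.2]{SZ}.
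\end{remark}

\begin{thebibliography}{GGI}

\bibitem[Aco]{Aco} P.~Acosta,
\emph{Asymptotic expansion and the LG/(Fano, general type) correspondence},
arXiv:1411.4162.

\bibitem[Bar]{Bar} E.~W.~Barnes,
\emph{The asymptotic expansion of integral functions defined by generalised
hypergeometric series}, Proc. London Math. Soc. (2) \textbf{5} (1907), 59--116.

\bibitem[Bra]{Bra} B.~L.~J.~Braaksma,
\emph{Asymptotic expansions and analytic continuations for a class of
Barnes-integrals}, Compositio Math. \textbf{15} (1964), 239--341.

\bibitem[CIR]{CIR} A.~Chiodo, H.~Iritani, and Y.~Ruan,
\emph{Landau-Ginzburg/Calabi-Yau correspondence, global mirror symmetry and
Orlov equivalence}, Publ. Math. IH\'ES \textbf{119} (2014), 127--216.

\bibitem[CR]{CR} E.~Clader and D.~Ross,
\emph{Wall-crossing in genus-zero hybrid theory}, Adv. Geom. \textbf{21} (2021);
arXiv:1806.08442.

\bibitem[FJR]{FJR} H.~Fan, T.~Jarvis, and Y.~Ruan,
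\emph{The Witten equation, mirror symmetry, and quantum singularity theory},
Ann. of Math. (2) \textbf{178} (2013), 1--106.

\bibitem[GGI]{GGI} S.~Galkin, V.~Golyshev, and H.~Iritani,
\emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma
conjectures}, Duke Math. J. \textbf{165} (2016), 2005--2077.

\bibitem[GI]{GI} S.~Galkin and H.~Iritani,
\emph{Gamma conjecture via mirror symmetry}, Adv. Stud. Pure Math. \textbf{83}
(2019), 55--115.

\bibitem[Giv]{Giv} A.~Givental,
\emph{Equivariant Gromov-Witten invariants}, Internat. Math. Res. Notices
(1996), no.~13, 613--663.

\bibitem[Gue]{Gue} J.~Gu\'er\'e,
\emph{A Landau-Ginzburg mirror theorem without concavity}, Duke Math. J.
\textbf{165} (2016), 2461--2527; numbering as in arXiv:1307.5070.

\bibitem[PV]{PV} A.~Polishchuk and A.~Vaintrob,
\emph{Chern characters and Hirzebruch-Riemann-Roch formula for matrix
factorizations}, Duke Math. J. \textbf{161} (2012), 1863--1926.

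\bibitem[RR]{RR} D.~Ross and Y.~Ruan,
\emph{Wall-crossing in genus zero Landau-Ginzburg theory}, J. Reine Angew. Math.
\textbf{733} (2017), 183--201; arXiv:1402.6688.

\bibitem[SS]{SS} Y.~Shen and M.~Shoemaker,
\emph{Quantum spectrum and Gamma structure for standard flips},
arXiv:2502.08762.

\bibitem[SZ]{SZ} Y.~Shen and M.~Zhang,
\emph{Quantum spectrum and Gamma structures for quasi-homogeneous polynomials of
general type}, arXiv:2309.07446.

\end{thebibliography}

\end{document}
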